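\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\SL}{{\mathrm {SL}}}
\newcommand{\PSL}{{\mathrm {PSL}}}
\newcommand{\PSU}{{\mathrm {PSU}}}
\newcommand{\Aut}{{\mathrm {Aut}}}
\newcommand{\Out}{{\mathrm {Out}}}
\newcommand{\Irr}{{\mathrm {Irr}}}
\newcommand{\IBr}{{\mathrm {IBr}}}
\newcommand{\ex}{{\mathrm {ex}}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[Landau's theorem for projective representations]
{Landau's theorem\\ for projective representations}
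\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a normal subgroup of a finite group $G$ and let $\lambda$
be a $G$-invariant irreducible character of $Z$ lying under exactly
$k$ irreducible characters of $G$. Then $G/Z$ has a solvable normal
subgroup of index at most $2^{k^c}$, where $c$ is a universal
constant. Also, $|G:Z|\leq 2^{k^c}d^2$, where $d\lambda(1)$ is the
greatest common divisor of the degrees of these $k$ characters. This
extends the theorems of Landau and of Howlett and Isaacs. We also
show that $G/Z$ need not be solvable when all $k$ degrees are equal,
contrary to a conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A finite group with few irreducible representations is small. This
is Landau's theorem \cite{Landau}. Pyber \cite{Pyber} gave it a
strong quantitative form by showing that the number $k(G)$ of
irreducible characters of $G$ is at least $(\log|G|)^{1-o(1)}$, see
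also \cite{Keller,BMT}.

In Clifford theory one needs the corresponding number for a
\emph{character triple} $(G,Z,\lambda)$, where $Z\unlhd G$ and
$\lambda\in\Irr(Z)$ is $G$-invariant. Let $\Irr(G|\lambda)$ be the
set of irreducible characters of $G$ lying over $\lambda$, and let
$k(G|\lambda)$ be its size. Equivalently, $k(G|\lambda)$ counts the
irreducible projective representations of $G/Z$ with a given factor
set.

The order of $G/Z$ is not bounded in terms of $k(G|\lambda)$, as
extraspecial groups show. Iwahori and Matsumoto \cite{IM} conjectured
in 1964 that $G/Z$ is at least solvable when $k(G|\lambda)=1$. After
work of DeMeyer and Janusz \cite{DJ} and of Liebler and Yellen
\cite{LY}, this was proved by Howlett and Isaacs \cite{HI}. Higgs
\cite{Higgs} treated the case $k(G|\lambda)=2$. Navarro and Rizo
\cite{NR} proved solvability when automorphisms permute
$\Irr(G|\lambda)$ transitively. An account of this subject is given
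in \cite[Chapter 8]{Navarro18}.

These results lead to the question whether $k(G|\lambda)$ always
bounds the nonsolvable part of $G/Z$. (We recall this question, for
the number of nonabelian composition factors, being attributed to
Jaikin-Zapirain, but we cannot give a reference.) To our knowledge it
has been open for every value $k(G|\lambda)\geq 3$. Our first result
answers it.

\begin{theorem}\label{theorem-main}
There is a universal constant $c$ such that, for every character
triple $(G,Z,\lambda)$ with $k(G|\lambda)=k$, the group $G/Z$ has a
solvable normal subgroup of index at most $2^{k^c}$.
\end{theorem}

The proof depends on finding the right substitute for the group
order in Landau's theorem. For $\chi\in\Irr(G|\lambda)$ put
$e_\chi:=\chi(1)/\lambda(1)$, so that $\sum_\chi e_\chi^2=|G:Z|$.
Let $d(G|\lambda)$ be the greatest common divisor of the $e_\chi$,
and define the positive integer
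\[
\delta(G|\lambda):=\frac{|G:Z|}{d(G|\lambda)^2}
=\sum_{\chi\in\Irr(G|\lambda)}
\Big(\frac{e_\chi}{d(G|\lambda)}\Big)^2.
\]
It equals $|G:Z|$ if $\lambda$ extends to $G$, and it equals $1$
exactly when $k(G|\lambda)=1$.

\begin{theorem}\label{theorem-Landau}
There is a universal constant $c$ such that, for every character
triple $(G,Z,\lambda)$ with $k(G|\lambda)=k$, we have
\[
k\leq \delta(G|\lambda)\leq 2^{k^c}.
\]
\end{theorem}

Thus, up to a common factor, there are only finitely many
possibilities for the list of degrees in $\Irr(G|\lambda)$ once $k$
is given. The upper bound has the right form, since the groups of
Kov\'acs and Leedham-Green \cite{KLG} satisfy $k(G)<(\log|G|)^3$.

Theorem~\ref{theorem-Landau} is related to Brauer's Problem 21, which
asks for a bound on the order of a defect group in terms of the
number of characters in the block. That problem was solved for
$p$-solvable groups by K\"ulshammer \cite{Kulshammer} (see
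\cite{Sambale} for sets of primes), for principal blocks in
\cite{MRS}, and in general in a recent preprint of Fan \cite{Fan}. If
$p\nmid|Z|$, then $\Irr(G|\lambda)$ is a union of $p$-blocks and
$\delta(G|\lambda)_p=|G|_p$, so those results control the primes not
dividing $|Z|$. Here we must deal with all primes.

Theorem~\ref{theorem-main} is an immediate consequence of
Theorem~\ref{theorem-Landau} and the next result, whose case
$\delta=1$ is the Howlett--Isaacs theorem. Logarithms are to base
$2$.

\begin{theorem}\label{theorem-HI}
Let $(G,Z,\lambda)$ be a character triple, let
$\delta=\delta(G|\lambda)$, and let $R/Z$ be the solvable radical of
$G/Z$. Then $G/Z$ has at most $3\log\delta$ nonabelian composition
factors, and $\log|G:R|\leq c(\log\delta)^6$ for a universal constant
$c$.
\end{theorem}

A different extension of the Howlett--Isaacs theorem has been
conjectured, namely that $G/Z$ is solvable whenever all members of
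$\Irr(G|\lambda)$ have the same degree, see \cite[Conjecture
11.1]{Navarro10} and \cite{NR}. An elementary example, of which we
know no earlier record, shows that this is false.
Theorem~\ref{theorem-HI} provides a replacement.

\begin{theorem}\label{theorem-equal}
Consider the character triples $(G,Z,\lambda)$ for which all members
of $\Irr(G|\lambda)$ have the same degree.
\begin{itemize}
\item[(i)] Every finite group is a quotient of $G/Z$ for some such
triple.
\item[(ii)] For every such triple, $G/Z$ has at most
$3\log k(G|\lambda)$ nonabelian composition factors. This is best
possible apart from the constant.
\end{itemize}
\end{theorem}

Our approach to Theorem~\ref{theorem-Landau} comes from the work of
Hung and Mar\'oti \cite{HM} on $p$-regular classes. At a nonabelian
minimal normal subgroup they count orbits of automorphisms on the
$p$-regular classes of a simple group. At an abelian one, say $V$,
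they balance the number of orbits on $V$ against the number of
$p$-regular classes of the acting group. We prove twisted versions of
both counts. Although our theorems concern ordinary characters,
$p$-regular classes are essential: the factor sets attached to the
different characters of an abelian $p$-chief factor need not agree,
but their $p'$-parts do. The proof of Theorem~\ref{theorem-HI} is a
quantitative form of the Sylow and Frattini arguments of
\cite{DJ,LY,HI}. Both proofs use the classification of finite simple
groups.

Section~\ref{section-simple} contains what we need about simple
groups, and Section~\ref{section-affine} deals with affine actions.
We then prove Theorem~\ref{theorem-Landau} in
Section~\ref{section-degrees}, Theorems~\ref{theorem-HI} and
\ref{theorem-main} in Section~\ref{section-nonsolvable}, and
Theorem~\ref{theorem-equal} in Section~\ref{section-equal}.


\section{Orbits of Brauer characters of quasisimple groups}
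\label{section-simple}

All constants implied by the $O$-notation are universal. We write
$n(G,X)$ for the number of orbits of $G$ on a set $X$, and $M(S)$ for
the Schur multiplier of $S$. For a simple group of Lie type, $r$
denotes the rank of the ambient algebraic group and $q$ the usual
field parameter, as in $\PSU_n(q)$ or ${}^2B_2(q)$. We use the
standard information on orders, multipliers and automorphisms in
\cite{GLS}. In particular $\log|S|=O(r^2\log q)$ and
$|\Out(S)|=O(r\log q)$ for $S$ of Lie type, and $|\Aut(S)|\leq|S|^2$
for every simple group $S$.

The main result of this section is the following. Brauer characters
are taken with respect to a prime $p$, which need not divide the
group order.

\begin{theorem}\label{theorem-quasisimple}
Let $L$ be a quasisimple group, $S=L/\bZ(L)$ and
$\nu\in\IBr(\bZ(L))$. Let $n$ be the number of $\Aut(L)$-orbits
meeting $\IBr(L|\nu)$. Then
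\begin{itemize}
\item[(i)] at most $n-1$ prime divisors of $|S|$ do not divide
$p|M(S)|$;
\item[(ii)] $\log|S|=O(n^3)$.
\end{itemize}
\end{theorem}

\subsection{Admissible primes}
We call a prime divisor $\ell$ of $|S|$ \emph{admissible} for the
nonabelian simple group $S$ if $\ell\nmid|M(S)|$ and $S$ has no
proper subgroup of $\ell$-power index.

\begin{lemma}\label{lemma-admissible}
Let $h$ be the number of admissible primes for $S$. Then $h\geq1$. If
$S=\Al_m$, then $m=O(h^2)$. If $S$ is of Lie type, then $r=O(h)$ and,
with finitely many exceptions, the defining characteristic is
admissible.
\end{lemma}

\begin{proof}
By Guralnick \cite{Guralnick}, a proper subgroup of index $\ell^a$
exists only if $S=\Al_{\ell^a}$, or $S=\PSL_m(q)$ with
$\ell^a=(q^m-1)/(q-1)$, or $(S,\ell^a)$ is one of $(\PSL_2(11),11)$,
$(M_{11},11)$, $(M_{23},23)$, $(\PSU_4(2),27)$. So at most one prime
$\ell$ occurs for a given $S$, unless $S=\PSL_2(7)$. The prime $3$ is
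admissible for $\PSL_2(7)$, and $5$ is admissible for $\Al_6$.

For the other groups, $h\geq1$ follows if two prime divisors of $|S|$
do not divide $|M(S)|$. This holds by Burnside's theorem if $|M(S)|$
has at most one prime divisor. The primes $5$ and $7$ will do for
\[
\Al_7,\ \PSL_3(4),\ \PSU_4(3),\ \PSU_6(2),\ \Omega_7(3),\
{}^2E_6(2),\ M_{22},\ Suz,\ Fi_{22}.
\]
In the remaining cases $S=\PSL^\epsilon_m(q)$ is linear or unitary,
with $m\geq6$, $q\geq5$ and $|M(S)|=(m,q-\epsilon)$. We then take an
odd prime divisor of $q^2+1$ and a prime divisor of
$q^2+\epsilon q+1$ larger than $3$.

All but at most three of the primes up to $m$ are admissible for
$\Al_m$, so $m=O(h^2)$. If $S$ is of Lie type with $r>8$, then the
primes dividing $|M(S)|$ divide $q^2-1$. By Zsigmondy's theorem,
$|S|$ is divisible by a primitive prime divisor of $q^{2i}-1$ for
each $4\leq i\leq r/2$. Hence $h\geq r/2-5$. The last assertion
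follows from Guralnick's list, since only finitely many multipliers
have order divisible by the defining characteristic.
\end{proof}

The next lemma will not be needed until
Section~\ref{section-nonsolvable}.

\begin{lemma}\label{lemma-index}
Let $S$ be a simple group of Lie type with $q\geq25$, and let
$\ell>r+7$ be a prime divisor of $q-1$. Then
$|S:T|_{\ell'}\geq q^{1/2}$ for every proper subgroup $T$ of $S$.
\end{lemma}

\begin{proof}
Let $s$ be the defining characteristic. Suppose first that $S$ is
$\PSL_2(q)$ or ${}^2B_2(q)$. If $T$ lies in a Borel subgroup, then
$|S:T|$ is divisible by $q+1$ or $q^2+1$, respectively, and these
numbers are prime to $\ell$. Otherwise the lists of subgroups in
\cite[II.8.27]{Huppert} and \cite{Suzuki} show that
$|S:T|_s\geq q^{1/2}$.

Now let $S$ be any other group. The index of a Borel subgroup is
congruent modulo $q-1$ to the order of the Weyl group of the
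$BN$-pair, which is prime to $\ell$. So a Cartan subgroup contains a
Sylow $\ell$-subgroup $P$ of $S$. Consequently $P$ normalizes a
subgroup $X$ isomorphic to $\SL_2(q)$ or $\PSL_2(q)$. (For
${}^2G_2(q)$, take the derived subgroup of the centralizer of the
involution in the Cartan subgroup. In the other cases, take the group
generated by the centers of two suitable opposite root subgroups.)

Write $|S:T|=\ell^bu$ with $\ell\nmid u$. Every orbit of $P$ on the
cosets of $T$ has length divisible by $\ell^b$. Hence every orbit of
$XP$ has length $\ell^bu'$ for some $u'\leq u$. As $X\unlhd XP$, the
length of every $X$-orbit has $\ell'$-part at most $u$. The perfect
group $X$ acts nontrivially, so $\PSL_2(q)$ has a proper subgroup
whose index has $\ell'$-part at most $u$. The first paragraph gives
$u\geq q^{1/2}$.
\end{proof}

\subsection{Counting orbits}

\begin{proof}[Proof of Theorem~\ref{theorem-quasisimple}]
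Automorphisms of $L$ lift to the universal covering group of $S$, so
we may assume that $L$ is this covering group. The set $\IBr(L|\nu)$
is a basis for the space $\mathcal{C}$ of class functions $f$ on the
$p$-regular elements of $L$ with $f(xz)=\nu(z)f(x)$ for all
$p$-regular $z\in\bZ(L)$. The stabilizer $\Gamma$ of $\nu$ in
$\Aut(L)$ has $n$ orbits on this basis. Its fixed space in
$\mathcal{C}$ therefore has dimension $n$.

Let $a$ be $1$ or a prime divisor of $|S|$ not dividing $p|M(S)|$.
Put $f_a(xz)=\nu(z)$ when $x$ has order $a$ and $z\in\bZ(L)$ is
$p$-regular, and let $f_a$ vanish elsewhere. These are nonzero
$\Gamma$-invariant members of $\mathcal{C}$ with disjoint supports.
This proves (i).

In particular, $S$ has at most $n$ admissible primes. By
Lemma~\ref{lemma-admissible}, part (ii) holds for alternating groups,
and $r=O(n)$ for groups of Lie type. Discarding finitely many groups,
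we may assume that $L=\mathcal{G}^F$ for a simple, simply connected
algebraic group $\mathcal{G}$. We claim that
\begin{equation}\label{eq-q}
|\IBr(L|\nu)|\geq q/40-1.
\end{equation}
Since $|\IBr(L|\nu)|\leq n|\Out(S)|=O(n^2\log q)$, the claim gives
$\log q=O(n)$, and (ii) follows.

If $\bZ(L)=1$, then $|\IBr(L|\nu)|$ is the number of $p$-regular
classes of $S$. This exceeds $(q-1)/7$ for the Suzuki and Ree groups
by \cite[Section 5]{HM}, and it exceeds $q^r/(17r^2)$ for the other
groups by \cite[Theorem 1.4]{HM}. So \eqref{eq-q} holds.

Assume that $\bZ(L)\neq1$, so that $S$ is not a Suzuki or Ree group.
The highest root $\alpha$ gives a subgroup $\SL_2(q)$ of $L$. One of
its tori of order $q\pm1$ contains a $p'$-subgroup $C$ of order at
least $(q-1)/2$. In $\mathcal{G}$, the group $C$ is conjugate to
$\{\alpha^\vee(\xi):\xi^{|C|}=1\}$.

Suppose that $\alpha^\vee(\xi)z$ is conjugate to $\alpha^\vee(\eta)$,
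where $z\in\bZ(\mathcal{G})$. The Weyl group controls fusion in a
maximal torus, so $\alpha^\vee(\xi)z=\gamma^\vee(\eta)$ for a long
root $\gamma$. Applying $\alpha$, we get $\xi^2=\eta^j$, where
$j=\langle\alpha,\gamma^\vee\rangle$. Here $|j|\leq2$, and $j=2$ only
if $\gamma=\alpha$. Thus there are at most $10$ possibilities for
$\xi$ when $\eta$ is given. Moreover, if $\xi=\eta$ and $z\neq1$, then
$\gamma\neq\alpha$ and $\xi$ has order at most $4$. There are at most
$6$ such $\xi$.

We can therefore choose at least $(|C|-6)/10$ elements $x\in C$ such
that the $L$-classes of the elements $xz$, for $z\in\bZ(L)$, are all
distinct. Hence $\dim\mathcal{C}\geq(|C|-6)/10$, which proves
\eqref{eq-q}.
\end{proof}

We will use the theorem in the following form. Recall that a
component of a group is a quasisimple subnormal subgroup.

\begin{lemma}\label{lemma-components}
Let $Z\leq\bZ(G)$ and $\lambda\in\IBr(Z)$, and suppose that
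$|\IBr(G|\lambda)|\leq k$. Let $S_1,\ldots,S_t$ be the simple
quotients of the components of $G/Z$. Then $\log|S_i|=O(k^3)$ for all
$i$. Also, there are fewer than $k$ indices $i$ for which some prime
divisor of $|S_i|$ does not divide $p|M(S_i)|$.
\end{lemma}

\begin{proof}
The components of $G/Z$ are the images of the components
$L_1,\ldots,L_t$ of $G$. Let $E=ZL_1\cdots L_t$, choose
$\nu\in\IBr(\bZ(E))$ over $\lambda$, and let $\nu_i$ be its
restriction to $\bZ(L_i)$. The members of $\IBr(E|\nu)$ correspond to
the tuples $(\varphi_1,\ldots,\varphi_t)$ with
$\varphi_i\in\IBr(L_i|\nu_i)$. By Clifford's theorem they lie in at
most $k$ orbits of $G$.

Let $n_i$ be the number of $\Aut(L_i)$-orbits meeting
$\IBr(L_i|\nu_i)$. Label the isomorphism types of pairs
$(L_i,\varphi_i)$ by distinct real numbers. The sum of the labels of
a tuple is invariant under conjugation by $G$, and it takes at least
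$1+\sum_i(n_i-1)$ values. So $\sum_i(n_i-1)<k$, and
Theorem~\ref{theorem-quasisimple} applies.
\end{proof}


\section{$p$-Regular classes and orbits of affine groups}
\label{section-affine}

In this section $\FF$ is an algebraic closure of $\FF_p$, and $G$ is
a finite group with a cocycle $\beta\in Z^2(G,\FF^\times)$. For
$X\leq G$, let $l(X)=l(X,\beta)$ be the number of simple modules of
the twisted group algebra $\FF^\beta X$.

Let $\Omega$ be a finite affine space over $\FF_p$ with space of
translations $V$. Suppose that $G$ acts on $\Omega$ by affine maps,
not necessarily faithfully. Define
\[
l(G,\Omega):=\sum_{\omega}l(G_\omega)\quad\text{and}\quad
\ex(G,\Omega):=l(G,\Omega)-l(G),
\]
where $\omega$ runs over representatives of the orbits. Let
$D(G,\Omega)$ be the least common denominator of the fractions
$|\mathcal{O}|/|\Omega|$, where $\mathcal{O}$ runs over the orbits.
Our aim is to prove the following.

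\begin{theorem}\label{theorem-affine}
There is a universal constant $c_1$ such that, if $k\geq2$ and
$l(G,\Omega)\leq k$, then
\[
\log D(G,\Omega)\leq k^{c_1}\ex(G,\Omega).
\]
\end{theorem}

\subsection{Twisted group algebras}
We recall three standard facts, see \cite{Karpilovsky}.
\begin{itemize}
\item[(a)] $l(X)$ is the number of classes of $p$-regular elements
$x\in X$ such that $\beta(x,y)=\beta(y,x)$ for all $y\in\bC_X(x)$.
\item[(b)] There are a finite central extension
$\widehat{G}/Z\cong G$ and $\lambda\in\IBr(Z)$ with
$l(G)=|\IBr(\widehat{G}|\lambda)|$.
\item[(c)] Let $K\unlhd G$. For each simple $\FF^\beta K$-module
$\phi$ there is a cocycle $\beta_\phi$ of $G_\phi/K$ such that,
whenever $K\leq X\leq G$, exactly $l(X_\phi/K,\beta_\phi)$ simple
$\FF^\beta X$-modules lie over $\phi$. Summing over the $X$-orbits of
such $\phi$ gives $l(X)$.
\end{itemize}

\begin{lemma}\label{lemma-l}
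Let $Y\leq X\leq G$.
\begin{itemize}
\item[(i)] $l(Y)\leq|X:Y|\,l(X)$.
\item[(ii)] If $Y\unlhd X$ and $X/Y$ is a cyclic $p'$-group, then
$|X:Y|\leq l(X)l(Y)$.
\item[(iii)] $l(G,\Omega)\geq l(G)+n(G,\Omega)-1$. In particular,
$\ex(G,\Omega)\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every simple $\FF^\beta Y$-module embeds in some simple
$\FF^\beta X$-module $M$. Any simple submodule of the restriction of
$M$ has dimension at least $\dim M/|X:Y|$. So the socle of this
restriction has at most $|X:Y|$ summands.

(ii) Let $\phi$ be a simple $\FF^\beta Y$-module. Then
$|X:X_\phi|\leq l(Y)$. Every cocycle of a cyclic group with values in
$\FF^\times$ is a coboundary, so (c) gives $|X_\phi:Y|\leq l(X)$.

(iii) A $p$-regular element fixes a point of $\Omega$, namely the
barycenter of any of its orbits. So every class of $G$ counted in (a)
contains a class counted in (a) for one of the chosen stabilizers
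$G_\omega$. The trivial class is counted in each of them.
\end{proof}

\subsection{Irreducible actions}

\begin{lemma}\label{lemma-fixed}
Let $A$ and $B$ be groups of affine transformations of $\Omega$ that
centralize each other. If $A$ has no trivial composition factor on
$V$, then $B$ fixes a point of $\Omega$.
\end{lemma}

\begin{proof}
The map $\Omega\to\bigoplus_{b\in B}V$ given by
$\omega\mapsto(\omega^b-\omega)_{b\in B}$ is affine and
$A$-equivariant. Its image is an $A$-invariant coset of an
$A$-submodule. The quotient by this submodule has no nonzero fixed
vector, so the image contains $0$.
\end{proof}

\begin{proposition}\label{proposition-irreducible}
Suppose that $G$ is faithful and intransitive on $\Omega$ and
irreducible on $V$. If $l(G,\Omega)\leq k$, then
$\log|\Omega|\leq k^{c_1}$ for a universal constant $c_1$.
\end{proposition}

\begin{proof}
The translations in $G$ form a proper submodule of $V$, so there are
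no nontrivial ones. Hence $G$ is faithful on $V$ and $\bO_p(G)=1$. By
Lemma~\ref{lemma-l}(iii) we have $l(G)\leq k$ and
$2\leq n(G,\Omega)\leq k$. In particular,
\begin{equation}\label{eq-Omega}
|\Omega|\leq k|G|.
\end{equation}
By (b), Lemma~\ref{lemma-components} applies to the components of
$G$.

\medskip

A) Suppose that $G$ fixes a point. We identify $\Omega$ with $V$ and
put $m=\dim V$. The restriction of $V$ to any normal subgroup has
fewer than $k$ homogeneous components, because the number of nonzero
components of a vector is constant on $G$-orbits.

Let $A$ be a maximal abelian normal subgroup of $G$, and let
$W_1,\ldots,W_j$ be its homogeneous components. The image of $A$ in
$\mathrm{End}(W_i)$ generates a field of degree at most $m$ over
$\FF_p$. So $A/\bC_A(W_i)$ is a cyclic $p'$-group acting
semiregularly on $W_i\setminus\{0\}$. Put $C=\bC_G(A)$. The
stabilizer of all the $W_i$ acts on these $j$ fields with kernel $C$,
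whence $|G:C|\leq k!\,m^k$.

Let $P$ be the Fitting subgroup of $C$. It is a $p'$-group, and
$\bZ(P)=A$ by the maximality of $A$. If $P$ had class $e\geq3$, then
$\gamma_{e-1}(P)A$ would be a larger abelian normal subgroup of $G$.
So $P$ has class at most $2$. The group induced by $P$ on one of its
homogeneous components has a faithful irreducible character of degree
at most $m$, and hence its center has index at most $m^2$. It follows
that $|P:A|\leq m^{2k}$. The group $C/\bC_C(P)$ acts on $P/A$, and the
kernel of this action embeds in $\mathrm{Hom}(P/A,A)$. As $A$ has
rank less than $k$, we get
\[
|C:\bC_C(P)|\leq|P:A|^{k+\log|P:A|}.
\]

Let $E$ be the product of the components of $C$, and let $t$ be their
number. An absolutely irreducible module for $E$ is a tensor product
of modules for these components. So at most $\log m$ of them act
nontrivially on any one homogeneous component of $V$ as an
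$E$-module. Thus $t\leq k\log m$, and Lemma~\ref{lemma-components}
gives $\log|C:\bC_C(E)|=O(t^2+tk^3)$.

Since $PE$ is the generalized Fitting subgroup of $C$, we have
$\bC_C(PE)=\bZ(P)=A$. Combining the estimates above, we find that
$b:=|G:A|$ satisfies
\[
\log b=O\big(k^4(\log 2m)^2\big).
\]

It remains to bound $A$. Let $0\neq w\in W_i$. Then
$\bC_A(W_i)=A\cap G_w$ has index at most $b$ in $G_w$. Both $l(G)$
and $l(G_w)$ are at most $k$, so Lemma~\ref{lemma-l}(i),(ii) yields
\[
|A:\bC_A(W_i)|\leq l(A)\,l(\bC_A(W_i))\leq(bk)^2.
\]
Hence $|A|\leq(bk)^{2k}$. Now \eqref{eq-Omega} gives
$m\leq\log|V|=O(k^5(\log2m)^2)$. This forces $\log 2m=O(\log k)$, and
the required bound follows.

\medskip

B) Suppose that $G$ fixes no point. A nontrivial normal subgroup of
$G$ fixes no nonzero vector of $V$. It therefore fixes at most one
point of $\Omega$, and hence none. Let $E$ be a minimal normal
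subgroup of $G$. It is not a $p$-group, and it is not a $p'$-group
since it has no fixed point. So $E=S_1\times\cdots\times S_t$, where
the $S_i$ are isomorphic to a nonabelian simple group $S$.

By Lemma~\ref{lemma-fixed}, the group $\bC_G(E)$ fixes a point, so it
is trivial. Thus $|G|\leq t!\,|S|^{2t}$, where $\log|S|=O(k^3)$. By
\eqref{eq-Omega}, it is enough to prove that $t<k$. This holds by
Lemma~\ref{lemma-components} unless every prime divisor of $|S|$
divides $p|M(S)|$. In that case $p$ is admissible for $S$, by
Lemma~\ref{lemma-admissible}. We assume this from now on.

Write $V$ as a direct sum of irreducible $E$-modules. Factoring out
all summands but one gives an affine quotient of $\Omega$, and
$\Omega$ is the product of these quotients as an $E$-set. So $E$ has
no fixed point on one of them, say $\Delta$, with space of
translations $U$. Some $S_i$ acts nontrivially on $U$, and by
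Clifford's theorem it has no trivial composition factor there. By
Lemma~\ref{lemma-fixed}, the group $B=\prod_{j\neq i}S_j$ fixes a
point of $\Delta$. This point is not unique, as otherwise $E$ would
fix it. Hence $\bC_U(B)\neq0$, and so $B$ is trivial on $U$.

Clifford's theorem now gives $V=V_1\oplus\cdots\oplus V_t$, where
$V_i=[V,S_i]$ is centralized by $S_j$ for $j\neq i$. Accordingly
$\Omega=\Omega_1\times\cdots\times\Omega_t$, and $G$ permutes the
factors transitively. For $j\neq i$ the perfect group $S_j$ acts on
$\Omega_i$ by translations, hence trivially. The group $S_i$ acts
nontrivially on $\Omega_i$, whose size is a power of $p$, and it has
no proper subgroup of $p$-power index. So it has orbits of two
different lengths $u$ and $v$, which may be chosen independently of
$i$. Then $E$ has orbits of the $t+1$ different lengths $u^av^{t-a}$,
$0\leq a\leq t$. These lie in different $G$-orbits, and so $t<k$.
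\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{theorem-affine}]
Take $c_1$ from Proposition~\ref{proposition-irreducible}. We fix $k$
and use induction on $|G|+|\Omega|$. If $G$ is transitive, then
$D(G,\Omega)=1$. So assume that it is not.

Suppose that the kernel $K$ of the action is nontrivial. We apply (c)
to $G$ and to the point stabilizers, and count the $G$-orbits of
pairs $(\omega,\phi)$ in two ways. This gives
\[
l(G)=\sum_\phi l(G_\phi/K)\quad\text{and}\quad
l(G,\Omega)=\sum_\phi l(G_\phi/K,\Omega).
\]
Here $\phi$ runs over representatives of the $G$-orbits of simple
$\FF^\beta K$-modules, and $G_\phi/K$ carries the cocycle
$\beta_\phi$. Fix any $\phi$. Then $l(G_\phi/K,\Omega)\leq k$ and, by
Lemma~\ref{lemma-l}(iii), $\ex(G_\phi/K,\Omega)\leq\ex(G,\Omega)$.
Every $G$-orbit is a union of $G_\phi$-orbits, so $D(G,\Omega)$
divides $D(G_\phi/K,\Omega)$. We are done by induction.

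Suppose next that $V$ has a proper nonzero submodule $W$, and let
$\overline{\Omega}=\Omega/W$. Let $\Delta$ run over representatives
of the $G$-orbits on $\overline{\Omega}$. Each $\Delta$ is an affine
subspace of $\Omega$ on which its stabilizer $G_\Delta$ acts. We have
$l(G,\Omega)=\sum_\Delta l(G_\Delta,\Delta)$, and so
\[
\ex(G,\Omega)=\ex(G,\overline{\Omega})+\sum_\Delta\ex(G_\Delta,\Delta).
\]
In particular, $l(G,\overline{\Omega})$ and all the
$l(G_\Delta,\Delta)$ are at most $k$. If a $G$-orbit $\mathcal{O}$
meets $\Delta$, then $\mathcal{O}\cap\Delta$ is a $G_\Delta$-orbit and
\[
\frac{|\mathcal{O}|}{|\Omega|}=
\frac{|G:G_\Delta|}{|\overline{\Omega}|}\cdot
\frac{|\mathcal{O}\cap\Delta|}{|\Delta|}.
\]
Hence $D(G,\Omega)$ divides
$D(G,\overline{\Omega})\prod_\Delta D(G_\Delta,\Delta)$, and induction
applies again.

In the remaining case Proposition~\ref{proposition-irreducible} gives
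$\log D(G,\Omega)\leq\log|\Omega|\leq k^{c_1}$, while
$\ex(G,\Omega)\geq1$ by Lemma~\ref{lemma-l}(iii).
\end{proof}


\section{Character degrees over an invariant character}
\label{section-degrees}

We now turn to Theorem~\ref{theorem-Landau}. Every character triple
is isomorphic to one in which $Z$ is central and $\lambda$ is
faithful \cite[Theorem 11.28]{Isaacs}. Such an isomorphism preserves
$G/Z$ and the numbers $e_\chi$, and hence also $k(G|\lambda)$ and
$\delta(G|\lambda)$.

Call $e_\chi^2/|G:Z|$ the \emph{weight} of $\chi\in\Irr(G|\lambda)$.
The weights have sum $1$, and the additive group they generate is
$\delta(G|\lambda)^{-1}\ZZ$.

\begin{lemma}\label{lemma-Clifford}
Let $(G,Z,\lambda)$ be a character triple and $Z\leq N\unlhd G$. Let
$\theta_1,\ldots,\theta_n$ represent the $G$-orbits on
$\Irr(N|\lambda)$. Let $T_i$ be the stabilizer of $\theta_i$, and let
$\mu_i=|G:T_i|e_{\theta_i}^2/|N:Z|$ be the total weight of its orbit.
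Then
\begin{itemize}
\item[(i)] $k(G|\lambda)=\sum_ik(T_i|\theta_i)$;
\item[(ii)] $\delta(T_i|\theta_i)\leq\mu_i\,\delta(G|\lambda)$ for
every $i$;
\item[(iii)] if $D$ is a common denominator of the $\mu_i$, then
$\delta(G|\lambda)$ divides $D\prod_i\delta(T_i|\theta_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the Clifford correspondence. If
$\psi\in\Irr(T_i|\theta_i)$, then the weight of $\psi^G$ is $\mu_i$
times the weight of $\psi$ in the triple $(T_i,N,\theta_i)$. Therefore
\[
\frac{1}{\delta(G|\lambda)}\ZZ=
\sum_i\frac{\mu_i}{\delta(T_i|\theta_i)}\ZZ,
\]
and (ii) and (iii) follow.
\end{proof}

The lower bound in Theorem~\ref{theorem-Landau} is clear from the
definition. We prove the upper bound in a form suited to induction.

\begin{theorem}
There is a universal constant $c_2$ such that
$\log\delta(G|\lambda)\leq(k-1)k^{c_2}$ for every character triple
$(G,Z,\lambda)$, where $k=k(G|\lambda)$.
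\end{theorem}

\begin{proof}
We use induction on $|G:Z|$, the case $G=Z$ being trivial. We may
assume that $Z$ is central and $\lambda$ is faithful. Let $N/Z$ be a
minimal normal subgroup of $G/Z$. We keep the notation of
Lemma~\ref{lemma-Clifford} and write $k_i=k(T_i|\theta_i)$. If $n=1$,
then $\mu_1=1$, and the result follows from that lemma and induction.

Let $n\geq2$, so that $k\geq2$. It suffices to find a common
denominator $D$ of the $\mu_i$ with $\log D\leq k^{c_2}$, because then
\[
\log\delta(G|\lambda)\leq k^{c_2}+\sum_i(k_i-1)k^{c_2}
\leq(k-1)k^{c_2}.
\]

Suppose that $N/Z$ is nonabelian. We apply
Lemma~\ref{lemma-components} with a prime $p\nmid|G|$. Every
nonabelian simple group has an admissible prime, so $N/Z$ has fewer
than $k$ simple factors. Thus $\log|N:Z|=O(k^4)$, and we take
$D=|N:Z|$.

Suppose that $N/Z$ is an elementary abelian $p$-group. If $\bZ(N)=Z$,
then $\lambda$ is fully ramified in $N$ and $n=1$. So $N$ is abelian.
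The set $\Omega=\Irr(N|\lambda)$ is a coset of $\Irr(N/Z)$ in
$\Irr(N)$. It is thus an affine space over $\FF_p$ on which $G/Z$
acts affinely, and $D=D(G/Z,\Omega)$ is a common denominator of the
$\mu_i$.

Let $\lambda^0$ be the restriction of $\lambda$ to the $p$-regular
elements. The extension $G$ of $G/Z$ and the reduction of $\lambda$
modulo $p$ define a cocycle $\beta\in Z^2(G/Z,\FF^\times)$ such that
$l(X/Z)=|\IBr(X|\lambda^0)|$ whenever $Z\leq X\leq G$. We claim that
$l(T_i/Z)\leq k_i$.

The kernel of $\theta_i$ meets $Z$ trivially, so it is a normal
$p$-subgroup of $T_i$. We may therefore view each
$\varphi\in\IBr(T_i|\lambda^0)$ as a Brauer character of
$\overline{T}=T_i/\ker\theta_i$. The image $\overline{N}$ of $N$ is
central in $\overline{T}$. For $g\in\overline{T}$, with $p$-part $g_p$
and $p'$-part $g_{p'}$, put
\[
\widetilde{\varphi}(g)=
\begin{cases}
\theta_i(g_p)\varphi(g_{p'})&\text{if }g_p\in\overline{N},\\
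0&\text{otherwise.}
\end{cases}
\]
These class functions are linearly independent. The $p$-regular
elements of $N$ lie in $Z$, so
$\widetilde{\varphi}(gx)=\theta_i(x)\widetilde{\varphi}(g)$ for all
$x\in\overline{N}$. Hence the $\widetilde{\varphi}$ lie in the span of
$\Irr(T_i|\theta_i)$, which proves the claim.

It follows that $l(G/Z,\Omega)\leq k$. Theorem~\ref{theorem-affine}
now gives $\log D\leq k^{c_1+1}$, as required.
\end{proof}


\section{Bounding the nonsolvable part}\label{section-nonsolvable}

The proof of Theorem~\ref{theorem-HI} proceeds one prime at a time.
The first lemma extends the criterion of DeMeyer and Janusz \cite{DJ}
for a character to be fully ramified.

\begin{lemma}\label{lemma-Sylow}
If $(G,Z,\lambda)$ is a character triple and $Q/Z$ is a Sylow
$\ell$-subgroup of $G/Z$, then
$\delta(Q|\lambda)=\delta(G|\lambda)_\ell$.
\end{lemma}

\begin{proof}
Restricting characters shows that $d(Q|\lambda)$ divides
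$d(G|\lambda)$. Inducing characters shows that $d(G|\lambda)$ divides
$|G:Q|d(Q|\lambda)$. As $d(Q|\lambda)$ is a power of $\ell$, it is
the $\ell$-part of $d(G|\lambda)$.
\end{proof}

Consequently, any triple can be replaced by one in which $Z$ is a
central $\ell$-group, without changing $G/Z$ or
$\delta(G|\lambda)_\ell$. Indeed, we first make $Z$ central. Then we
replace $\lambda$ by its $\ell$-part and factor out $\bO_{\ell'}(Z)$,
which is a direct factor of $Q$.

\begin{proposition}\label{proposition-Frattini}
Let $(G,Z,\lambda)$ be a character triple. Let $Z\leq K\leq E$ be
normal subgroups of $G$ such that $E/K=S_1\times\cdots\times S_t$ is
a direct product of nonabelian simple groups. Let $\ell$ be a prime
dividing none of the $|M(S_i)|$. Then $E/K$ has a subgroup $U$ such
that
\[
|E/K:U|_{\ell'}\prod_{S_i\leq U}|S_i|_\ell\leq\delta(G|\lambda)_\ell.
\]
\end{proposition}

\begin{proof}
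We may assume that $Z$ is a central $\ell$-group. Let $P$ be a Sylow
$\ell$-subgroup of $K$ and put $X=\bN_G(P)$. Then $G=XK$, and $X$
contains a Sylow $\ell$-subgroup of $G$. Let
$\theta\in\Irr(P|\lambda)$ and let $T$ be its stabilizer in $X$.
Choose a Sylow $\ell$-subgroup $Q$ of $X$ such that $Q\cap T$ is a
Sylow $\ell$-subgroup of $T$.

Let $\mu$ be the total weight of the $Q$-orbit of $\theta$. Its
$X$-orbit has total weight $|X:T|_{\ell'}\,\mu$, which is at most $1$.
By Lemma~\ref{lemma-Clifford}(ii) we have
$\delta(Q\cap T|\theta)\leq\mu\,\delta(Q|\lambda)$. So
Lemma~\ref{lemma-Sylow} gives
\[
|X:T|_{\ell'}\,\delta(T|\theta)_\ell\leq\delta(G|\lambda)_\ell.
\]
Put $U=(TK\cap E)/K$. Its index in $E/K$ divides $|G:TK|$, and hence
divides $|X:T|$. Let $B$ be the product of the $S_i$ contained in $U$.
It remains to show that $|B|_\ell\leq\delta(T|\theta)_\ell$.

Replace $(T,P,\theta)$ by a triple $(T^*,Z^*,\lambda^*)$ in which
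$Z^*$ is a central $\ell$-group. Note that $B\unlhd TK/K$ and that
$(T\cap K)/P$ is an $\ell'$-group. So $T^*$ has normal subgroups
$J\leq Y$, with $J$ an $\ell'$-group and $Y/(J\times Z^*)\cong B$.
Since $B$ is perfect and $\ell\nmid|M(B)|$, we have
$Y=Y_0\times Z^*$, where $Y_0=Y'J\unlhd T^*$.

Let $Q^*$ be a Sylow $\ell$-subgroup of $T^*$. The character
$1\times\lambda^*$ of $(Q^*\cap Y_0)\times Z^*$ is $Q^*$-invariant and
has weight $1/|B|_\ell$. By Lemmas~\ref{lemma-Clifford}(ii) and
\ref{lemma-Sylow}, we obtain
$|B|_\ell\leq\delta(Q^*|\lambda^*)=\delta(T|\theta)_\ell$.
\end{proof}

\begin{lemma}\label{lemma-factors}
In the situation of Proposition~\ref{proposition-Frattini}, put
$\delta=\delta(G|\lambda)$.
\begin{itemize}
\item[(i)] If $\ell$ is admissible for every $S_i$, then
$t\leq2\log\delta_\ell$.
\item[(ii)] If $t\geq1$ and every $S_i$ is isomorphic to $S$, then
either $|S|_\ell\leq\delta_\ell$, or $S$ has a proper subgroup whose
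index has $\ell'$-part at most $\delta_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be as in the proposition, and put $u=|E/K:U|_{\ell'}$ and
$I=\{i:S_i\leq U\}$. Let $U_i$ be the projection of
$U\cap(S_1\times\cdots\times S_i)$ to $S_i$. Then
$|E/K:U|=\prod_i|S_i:U_i|$. The first alternative in (ii) holds if
$1\in I$. Otherwise the second holds for the subgroup $U_1$.

For (i), let $J=\{i:U_i\neq S_i\}$. Admissibility gives
$u\geq2^{|J|}$. By the definition of the $U_i$, the group $U$
projects onto $\prod_{i\notin J}S_i$. Its intersection with this
product is therefore normal in the product, and so equals
$\prod_{i\in I}S_i$. Thus $|U|$ divides $\prod_{i\in I\cup J}|S_i|$,
whence $u\geq2^{t-|I|-|J|}$. We conclude that
$\delta_\ell^2\geq u^24^{|I|}\geq2^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-HI}]
We may assume that $R<G$. Let $S_1\times\cdots\times S_t$ be the socle
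of $G/R$. For each prime $\ell$, the factors for which $\ell$ is
admissible generate a normal subgroup of $G/R$. Every factor has an
admissible prime, so Lemma~\ref{lemma-factors}(i) gives
\[
t\leq\sum_\ell2\log\delta_\ell=2\log\delta.
\]
The groups $\Out(S_i)$ are solvable, so the other nonabelian
composition factors of $G/Z$ are those of a subgroup of $\Sy_t$. Each
has order divisible by $4$, while $|\Sy_t|_2<2^t$. Hence there are at
most $t/2$ of them. This proves the first assertion.

Put $x=\log\delta$, so that $x\geq1$. Since
$|G:R|\leq t!\prod_i|S_i|^2$, it remains to show that
$\log|S|=O(x^5)$ for each $S=S_i$. By Lemma~\ref{lemma-factors}(i),
every admissible prime for $S$ divides $\delta$, so there are at most
$x$ of them. In view of Lemma~\ref{lemma-admissible}, we may assume
that $S$ is of Lie type, that $r=O(x)$, and that $q=s^a$ for a prime
$s\leq\delta$. It is now enough to prove that $\log q=O(x^3)$. We may
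suppose that $q\geq25$ and $q>\delta^2$.

Put $y=r+7$ and let $\ell$ be a prime divisor of $q-1$. If $\ell>y$,
then $\ell\nmid|M(S)|$. We apply Lemma~\ref{lemma-factors}(ii) to the
product of the $S_i$ isomorphic to $S$. Its second alternative is
excluded by Lemma~\ref{lemma-index}, so
$(q-1)_\ell\leq|S|_\ell\leq\delta_\ell$. If $\ell\leq y$, then lifting
the exponent gives $(s^a-1)_\ell\leq s^\ell a\leq\delta^y\log q$.
Therefore
\[
q-1\leq\delta\,(\delta^y\log q)^y.
\]
Taking logarithms, we obtain $\log q=O(x^3+x\log\log q)$, and so
$\log q=O(x^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
Let $R/Z$ be the solvable radical of $G/Z$. If $k=1$, then
$\delta(G|\lambda)=1$, and $R=G$ by Theorem~\ref{theorem-HI}. If
$k\geq2$, then Theorems~\ref{theorem-Landau} and \ref{theorem-HI} give
$\log|G:R|\leq k^{O(1)}$.
\end{proof}


\section{Characters of equal degree}\label{section-equal}

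\begin{proof}[Proof of Theorem~\ref{theorem-equal}]
(i) Let $H$ be a group of order $m$, and let $G=C_m\wr H$ be the
regular wreath product, with base group $B$. Let $Z\cong C_m$ be the
diagonal subgroup of $B$, which is central in $G$. Identify $\Irr(Z)$
with $\ZZ/m\ZZ$, and $\Irr(B)$ with the group of functions
$a\colon H\to\ZZ/m\ZZ$. Restriction to $Z$ sends $a$ to
$\sum_{h\in H}a(h)$. Let $\lambda\in\Irr(Z)$ correspond to the residue
$1$.

Suppose that $a$ is fixed by an element of $H$ of prime order $\ell$.
Then $a$ is constant on the cosets of a subgroup of order $\ell$, so
$\sum_ha(h)$ is a multiple of $\ell$ in $\ZZ/m\ZZ$. As $\ell\mid m$,
this sum is not $1$. Hence every member of $\Irr(B|\lambda)$ has
stabilizer $B$ in $G$ and induces irreducibly. All members of
$\Irr(G|\lambda)$ thus have degree $m$, and $G/Z$ maps onto $H$.

(ii) When the degrees are equal we have
$\delta(G|\lambda)=k(G|\lambda)$, so the bound follows from
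Theorem~\ref{theorem-HI}. Now take the triple constructed in (i) for
$H=\Al_5$, and let $k_0$ be its number of characters. Its $t$th direct
power has $k_0^t$ characters, all of the same degree, and $t$
nonabelian composition factors.
\end{proof}

We do not expect the bound in Theorem~\ref{theorem-main} to be sharp.
When $Z=1$, the index of the solvable radical is at most
$2^{O((\log k)^4)}$ by \cite[Theorem 2.1]{BMT}. We do not know whether
a bound of this kind holds for all character triples.


\end{document}
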